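\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\mH}{\mathbb{H}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mD}{\mathbb{D}}
\DeclareMathOperator{\im}{im}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Proper Fredholm maps of index one]{A short proof of the homotopy classification of proper Fredholm maps of index one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbondandolo and Rot classified the proper Fredholm maps of index one from a simply connected Hilbert manifold to its model space, up to proper Fredholm homotopy. We give a short proof of their theorem. We join two regular fibers by a connected oriented surface and show that a single Stiefel--Whitney number decides whether this surface can be framed. One formula for this number gives the invariance of their $\mZ_2$-valued invariant, its completeness, and the classification in the non-spin case.
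\end{abstract}

\maketitle

\section*{Introduction}

Let $\mH$ be the separable real Hilbert space of infinite dimension. We write $\Phi_n(\mH)$ for the space of its Fredholm operators of index $n$, and $\Phi_1^0(\mH)\subset\Phi_1(\mH)$ for the subspace of surjective ones. Throughout, $M$ is a connected and simply connected paracompact smooth manifold modeled on $\mH$. The group $\mathrm{GL}(\mH)$ is contractible by Kuiper's theorem \cite{kui}, so we can fix a trivialization of $TM$. A smooth Fredholm map $f:M\to\mH$ of index $n$ then has a differential $df:M\to\Phi_n(\mH)$. Two proper maps of this kind are called proper Fredholm homotopic if they are joined by a homotopy $[0,1]\times M\to\mH$ that is itself smooth, proper and Fredholm. The resulting set of classes is $\mathcal F_n^{\mathrm{prop}}[M,\mH]$.

Following work of Elworthy and Tromba \cite{et}, Abbondandolo and Rot identified this set with a set of framed cobordism classes, for every $n$, in \cite{ar1}. In \cite{ar2} they computed the latter set for $n=1$. Their answer involves two notions. A map $A:M\to\Phi_1(\mH)$ is \emph{spin} if it induces the zero homomorphism on $\pi_2$, and $f$ is spin if $df$ is. We denote the sets of spin and of non-spin homotopy classes by $[M,\Phi_1(\mH)]_{\mathrm{sp}}$ and $[M,\Phi_1(\mH)]_{\mathrm{ns}}$. Next, let $f$ be a spin proper Fredholm map of index one and $y$ a regular value. Each of the finitely many circles $S\subset f^{-1}(y)$ has a \emph{capping disk}, that is, a map $\varphi:\mD\to M$ from the closed unit disk that restricts to a homeomorphism $\partial\mD\to S$. Set $\sigma(S,df)=0$ if $df\circ\varphi$ is trivial in $\pi_2(\Phi_1(\mH),\Phi_1^0(\mH))$, and $\sigma(S,df)=1$ otherwise. Then $\tau(f)\in\mZ_2$ is the parity of the number of circles with $\sigma(S,df)=0$.

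\begin{maintheorem}[Abbondandolo--Rot \cite{ar2}]
\label{main}
For spin $f$, the number $\tau(f)$ depends neither on the capping disks nor on the regular value. Two proper Fredholm maps $f,g:M\to\mH$ of index one are proper Fredholm homotopic precisely when
\begin{enumerate}[(i)]
\item $df$ and $dg$ are homotopic as maps $M\to\Phi_1(\mH)$, and
\item $\tau(f)=\tau(g)$, in case $f$ and $g$ are spin.
\end{enumerate}
Sending a spin map $f$ to $([df],\tau(f))$ and a non-spin map $f$ to $[df]$ defines a bijection
\[
\mathcal F_1^{\mathrm{prop}}[M,\mH]\cong\bigl([M,\Phi_1(\mH)]_{\mathrm{sp}}\times\mZ_2\bigr)\sqcup[M,\Phi_1(\mH)]_{\mathrm{ns}}.
\]
\end{maintheorem}

The proof in \cite{ar2} obtains the invariance of $\tau$ from Bott periodicity, Morse theory, and intersection theory with the stratified set of non-surjective operators. For completeness, it deforms framings to three explicit models and then removes or matches circles by three separate constructions.

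The proof given here needs none of these steps. A homotopy $A$ from $df$ to $dg$ determines a vector bundle $E$ of finite rank over any surface $W\subset[0,1]\times M$ that joins regular fibers of $f$ and $g$. There is a splitting
\[
\mR\oplus E\cong TW\oplus\nu,
\]
in which $\nu$ is trivialized along $\partial W$. Framing $W$ amounts to extending this trivialization, and the obstruction is the relative second Stiefel--Whitney number of $\nu$. In the spin case the splitting shows that it equals $\tau(f)+\tau(g)$. In the non-spin case it can be changed by adding a sphere to $W$. Like \cite{ar2}, we start from the translation into framed cobordism established in \cite{ar1}, which is Theorem \ref{PT} below. Beyond this we use only classical facts, and no result of \cite{ar2}.

Several ingredients have earlier sources. The bundle $E$ is the index bundle of Atiyah and J\"anich, see \cite[Appendix]{ati}. Rot and Toussaint \cite{rt} used a relative index bundle to express $\mathcal F_n^{\mathrm{prop}}[\mH,\mH]$ through the stable homotopy groups of spheres, which reproves the case $M=\mH$ of Theorem \ref{main}. In finite dimensions, the count of framed circles goes back to Pontryagin \cite{pon}. The use of $w_2$ on surfaces, with the resulting dichotomy, is familiar from normal bordism \cite{kos} and from the computations of cohomotopy groups by Kirby, Melvin and Teichner \cite{kmt}, Konstantis \cite{kon}, and Jung and Rot \cite{jr}. Orienting the fibers by the determinant bundle is taken from \cite{ar2}, and Propositions \ref{key}(a) and \ref{tauprop} parallel the invariance proof given there, with a Stiefel--Whitney number in place of an intersection number. The main saving comes from Proposition \ref{key}(b): the computation that proves invariance also produces the framed cobordisms.

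Sections \ref{bundlesec} and \ref{famsec} attach a number $w\in\mZ_2$ to a family of Fredholm operators over a surface. Section \ref{cobsec} uses it to frame cobordisms, Section \ref{tausec} relates it to $\tau$, and Section \ref{proofsec} deduces Theorem \ref{main}.

\section{A few facts about vector bundles over surfaces}
\label{bundlesec}

All maps are continuous. Surfaces are compact, and may be disconnected or have boundary. We write $|\partial\Sigma|\in\mZ_2$ for the parity of the number of boundary circles of a surface $\Sigma$.

Let $E$ be an orientable real vector bundle over $\Sigma$ and $e$ a frame of $E|_{\partial\Sigma}$. Collapse each boundary circle to a point, and identify the fibers over that circle by means of $e$. This gives an orientable bundle over a closed surface. We denote its second Stiefel--Whitney number by
\[
w(E,e)\in\mZ_2 .
\]
It does not change if $e$ is deformed, or multiplied by a constant invertible matrix on a boundary circle. It has the following standard properties.
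\begin{enumerate}
\item[(W1)] If $e$ extends to a frame over $\Sigma$, then $w(E,e)=0$. The converse holds if $\Sigma$ is connected, $E$ has rank at least three, and $e$ is positive for some orientation of $E$.
\item[(W2)] The number $w$ is additive under direct sums. It is also additive when $\Sigma$ is cut into pieces along circles, if the same frame is used on both sides of each cut.
\item[(W3)] If $\Sigma$ is orientable and $e$ is a frame of $T\Sigma|_{\partial\Sigma}$ whose second vector is tangent to $\partial\Sigma$, then $w(T\Sigma,e)=|\partial\Sigma|$.
\end{enumerate}
Indeed, for $m\geq3$ the group $\mathrm{SO}(m)$ is connected with fundamental group $\mZ_2$, and $w_2$ is the obstruction to extending a positive frame over the two-cells \cite[\S12]{ms}. This gives (W1). Property (W2) follows from the Whitney product formula and from evaluating the obstruction cell by cell. In (W3), the number $w$ is the reduction modulo two of the Euler number \cite[\S9]{ms}. By the Poincar\'e--Hopf theorem this Euler number is $\chi(\Sigma)$, whose parity is $|\partial\Sigma|$.

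\section{Families of Fredholm operators}
\label{famsec}

Let $\mH'$ be $\mH$ or $\mR\oplus\mH$, and let $L:K\to\Phi_n(\mH',\mH)$ be a family of Fredholm operators $\mH'\to\mH$ of index $n\geq0$ over a compact space $K$. A finite dimensional subspace $V\subset\mH$ is \emph{transverse} to $L$ if $\im L(z)+V=\mH$ for all $z\in K$. This condition is open in $z$ and survives enlarging $V$, so such a subspace exists. We always take $r:=\dim V\geq3$ and fix a basis $b=(b_1,\dots,b_r)$ of $V$. The kernels of the surjective operators $\mH'\to\mH/V$ induced by $L$ form a vector bundle
\[
E_L:=\{(z,\xi)\in K\times\mH'\mid L(z)\xi\in V\}
\]
of rank $n+r$. We recall three of its properties.
\begin{enumerate}
\item[(E1)] If $V$ is transverse to a homotopy $(L_s)_{s\in[0,1]}$ that is stationary over $K_0\subset K$, then there is an isomorphism $E_{L_0}\cong E_{L_1}$ that is the identity over $K_0$. To obtain it, compose the orthogonal projections $E_{L_{s_k}}\to E_{L_{s_{k+1}}}$ along a fine partition of $[0,1]$.
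\item[(E2)] If $V'\supset V$ defines the bundle $E_L'$, then $L$ identifies the orthogonal complement of $E_L$ in $E'_L$ with $K\times V'/V$.
\item[(E3)] By (E2), the line bundle $\det L:=\Lambda^{n+r}E_L\otimes(\Lambda^rV)^*$ is independent of $V$, and hence is defined over non-compact parameter spaces too. It is the usual determinant bundle \cite{qui}. An \emph{orientation of $L$} is an orientation of $\det L$. Together with $b$, it orients $E_L$. If $L(z)$ is surjective, it also orients $\ker L(z)$, and a positive basis of $\ker L(z)$ followed by preimages of $b_1,\dots,b_r$ is a positive basis of the fiber of $E_L$.
\end{enumerate}
Families over simply connected manifolds are orientable, and so are their pull-backs.

All our framings will come from the following observation. For $u=(u_1,\dots,u_r)$, the notation $Lu=b$ means that $Lu_k=b_k$ for every $k$.

\begin{lemma}
\label{kernel}
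Suppose that $E_L=T\oplus\nu$ and that $u=(u_1,\dots,u_r)$ is a frame of $\nu$. Define a family $L'$ by
\[
L'=0\ \text{ on }T,\qquad L'u=b,\qquad L'=L\ \text{ on }E_L^\perp .
\]
Then $L'-L$ takes values in $V$, and $L'$ is a family of surjective operators with kernel $T$.
\end{lemma}

\begin{proof}
Both $L$ and $L'$ map $E_L$ into $V$, and they agree on $E_L^\perp$. This proves the first claim. It follows that $\ker L'\subset E_L$, and hence $\ker L'=T$. Since $L'$ has index $n$ and $T$ has rank $n$, the cokernel of $L'$ vanishes.
\end{proof}

\begin{definition}
\label{wdef}
Let $\Sigma$ be a surface and $F:(\Sigma,\partial\Sigma)\to(\Phi_1(\mH),\Phi_1^0(\mH))$ an orientable family. Choose an orientation of $F$. Over $\partial\Sigma$, let $v$ be the positive unit vector in $\ker F$, and define $u=(u_1,\dots,u_r)$ by $Fu=b$ and $u_k\perp v$. Then $(v,u)$ is a positive frame of $E_F|_{\partial\Sigma}$, and we set
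\[
w(F):=w(E_F,(v,u))\in\mZ_2 .
\]
\end{definition}

Changing the orientation or the basis $b$ multiplies the frame by a constant matrix on each boundary circle. By (E2), enlarging $V$ adds a trivialized summand to $E_F$. The new vectors $u_k$ can be deformed linearly to their components in this summand, and these extend to a frame of it over $\Sigma$. So $w(F)$ is independent of all choices. By (E1), it is invariant under homotopies relative to $\partial\Sigma$. By (W2), it is additive under cutting along circles on which $F$ is surjective.

\begin{lemma}
\label{disk}
For a map $F:(\mD,\partial\mD)\to(\Phi_1(\mH),\Phi_1^0(\mH))$, we have $w(F)=0$ if and only if $F$ is trivial in $\pi_2(\Phi_1(\mH),\Phi_1^0(\mH))$. For a map $F:S^2\to\Phi_1(\mH)$, we have $w(F)=0$ if and only if $F$ is null-homotopic.
\end{lemma}

\begin{proof}
A disk is trivial exactly when it is homotopic, relative to its boundary, to a disk in $\Phi_1^0(\mH)$. For a disk in $\Phi_1^0(\mH)$, the recipe of Definition \ref{wdef} defines $(v,u)$ everywhere, so $w=0$. A constant sphere has a trivial bundle $E_F$, so again $w=0$.

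Conversely, let $w(F)=0$. In either case, (W1) provides a global frame $(v,u)$ of $E_F$ that extends the given one on the boundary. Lemma \ref{kernel} with $T=\mR v$ yields a family $F'$ in $\Phi_1^0(\mH)$ that agrees with $F$ on the boundary. As $F'-F$ has finite rank, the segment from $F$ to $F'$ stays in $\Phi_1(\mH)$. This settles the case of the disk. In the case of the sphere, $F'$ is the second component of the family of isomorphisms $(\langle v,\cdot\rangle,F'):\mH\to\mR\oplus\mH$, which is null-homotopic through isomorphisms by Kuiper's theorem.
\end{proof}

\section{How to frame a cobordism}
\label{cobsec}

We first recall the definitions of \cite{ar1} in dimension one. Put $N:=[0,1]\times M$, with first coordinate $t$, and $\partial_t:=(1,0)\in\mR\oplus\mH$. For a map $A$ into $\Phi_1(\mH)$, let $\widehat A$ be the map into $\Phi_2(\mR\oplus\mH,\mH)$ given by $\widehat A(z)(s,\xi):=A(z)\xi$.

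\begin{definition}
A \emph{framed submanifold} $(X,A)$ consists of a compact one-dimensional submanifold $X\subset M$ without boundary, possibly empty, and a map $A:M\to\Phi_1(\mH)$ with $\ker A=TX$ along $X$.

A \emph{cobordism} from $X_0$ to $X_1$ is a smoothly embedded compact surface $W\subset N$, with $\partial W\subset\partial N$, that coincides with $[0,1]\times X_i$ for $t$ near $i\in\{0,1\}$. The framed submanifolds $(X_0,A_0)$ and $(X_1,A_1)$ are \emph{framed cobordant} if some such $W$ has a \emph{framing}. This is a map $B:N\to\Phi_2(\mR\oplus\mH,\mH)$ with $\ker B=TW$ along $W$ and $B(t,\cdot)=\widehat A_i$ for $t$ near $i$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2]{ar1}}]
\label{PT}
Let $f:M\to\mH$ be a proper Fredholm map of index one. The framed cobordism class of $(f^{-1}(y),df)$ is the same for all regular values $y$. Assigning this class to $f$ gives a bijection from $\mathcal F_1^{\mathrm{prop}}[M,\mH]$ to the set of framed cobordism classes.
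\end{theorem}

\begin{remark}
In \cite{ar1}, framings are smooth along $X$ and $W$. This makes no difference. If $P$ is the orthogonal projector onto $TW$ and $B'$ is a close smooth approximation of $B|_W$, then $B'(I-P)$ is smooth, is close to $B|_W$ and has the same kernel. The same applies to $A|_X$.
\end{remark}

Fix framed submanifolds $(X_0,A_0)$ and $(X_1,A_1)$. Homotopies $A:N\to\Phi_1(\mH)$ from $A_0$ to $A_1$ will always be independent of $t$ for $t$ near $0$ and $1$. Since $N$ is simply connected, such an $A$ can be oriented. In particular, $w(A|_W)$ is defined for every cobordism $W$ from $X_0$ to $X_1$. The positive unit vectors $v\in\ker A$ orient $X_0$ and $X_1$. We call $W$ \emph{compatible with $A$} if it is an oriented cobordism between them, that is, if it has an orientation for which $(\partial_t,v)$ is positive along all of $\partial W$.

\begin{proposition}
\label{key}
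Let $W$ be a cobordism from $X_0$ to $X_1$.
\begin{enumerate}[(a)]
\item If $W$ has a framing $B$, then $W$ is orientable, and the homotopy $A(z):=B(z)|_{0\oplus\mH}$ from $A_0$ to $A_1$ satisfies $w(A|_W)=|\partial W|$.
\item Let $A$ be a homotopy from $A_0$ to $A_1$. If $W$ is connected and compatible with $A$, and $w(A|_W)=|\partial W|$, then $W$ has a framing.
\end{enumerate}
\end{proposition}

\begin{proof}
Define a family $L$ over $W$ by $L:=B$ in case (a) and by $L:=\widehat A\,(I-P)$ in case (b), where $P$ is the orthogonal projector onto $TW$. In both cases $L$ vanishes on $TW$, and $L-\widehat A$ has finite rank and is zero near $\partial W$. Choose $V$ transverse to the linear homotopy from $\widehat A|_W$ to $L$. Let $\nu$ be the orthogonal complement of $TW$ in $E_L$, a bundle of rank $r\geq 3$. By (E1),
\begin{equation}
\label{split}
\mR\partial_t\oplus E_{A|_W}=E_{\widehat A|_W}\cong E_L=TW\oplus\nu ,
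\end{equation}
and the isomorphism is the identity over $\partial W$. Let $(v,u)$ be the frame of Definition \ref{wdef} for $A|_W$. Along $\partial W$, the pair $(\partial_t,v)$ is a frame of $TW$ and $u$ is a frame of $\nu$. The orientation of $A$ orients the bundle \eqref{split} so that $(\partial_t,v,u)$ is positive. Hence, if one of $TW$ and $\nu$ is orientable, so is the other, and (W2) and (W3) then give
\begin{equation}
\label{formula}
w(A|_W)=|\partial W|+w(\nu,u).
\end{equation}

(a) Here $\ker L=TW$, so $L$ maps each fiber of $\nu$ isomorphically onto $V$. The equation $Lu=b$ therefore extends $u$ to a frame of $\nu$ over $W$. Thus $\nu$ and $W$ are orientable, $w(\nu,u)=0$, and the claim follows from \eqref{formula}.

(b) By compatibility, $\nu$ has an orientation for which $u$ is positive, and \eqref{formula} gives $w(\nu,u)=0$. By (W1), $u$ extends to a frame of $\nu$ over $W$. Near $\partial W$ the family $L$ maps the fibers of $\nu$ isomorphically onto $V$, so after a linear interpolation in a thin collar we may assume that $Lu=b$ near $\partial W$. Lemma \ref{kernel} now yields a family $L'$ over $W$ with kernel $TW$ such that $C:=L'-\widehat A$ has finite rank and vanishes near $\partial W$.

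Extend $C$ by zero over $([0,\delta]\cup[1-\delta,1])\times M$, for a small $\delta>0$. By Dugundji's theorem \cite{dug}, a map from a closed subset of a metrizable space to a Banach space extends to the whole space. So $C$ extends to a map from $N$ to the space of compact operators, and $B:=\widehat A+C$ is a framing of $W$.
\end{proof}

\begin{lemma}
\label{exist}
For every homotopy $A$ from $A_0$ to $A_1$ there is a connected cobordism $W$ from $X_0$ to $X_1$ that is compatible with $A$. If $A_0$ is not spin, then $W$ can be chosen so that $w(A|_W)=|\partial W|$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be an oriented sphere with one hole for each circle of $X_0$ and one for each circle of $X_1$. Identify a collar of $\partial\Sigma$ with
\[
\bigl([0,\tfrac13]\times X_0\bigr)\cup\bigl([\tfrac23,1]\times X_1\bigr)\subset N
\]
in such a way that $(\partial_t,v)$ is positive. As $M$ is simply connected, this identification extends to a map $j:\Sigma\to N$ that sends the rest of $\Sigma$ into $[\frac13,\frac23]\times M$. By Whitney's general position argument \cite[Chapter 2]{hir}, a small homotopy of $j$, stationary near $\partial\Sigma$, turns it into a smooth embedding. (The argument works chart by chart and perturbs only five coordinates, so it applies to the target $N$.) The image $W$ is a connected compatible cobordism, and $w(A|_W)=w(A\circ j)$.

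If $A_0$ is not spin, Lemma \ref{disk} gives a sphere $\beta:S^2\to(\frac13,\frac23)\times M$ with $w(A\circ\beta)=1$. After a homotopy, $j$ and $\beta$ are constant, with the same value, on a disk in $\Sigma$ outside the collar and on a disk in $S^2$. Form the connected sum $j\#\beta$ along these disks. By (W2), with a constant frame on the cut,
\[
w(A\circ(j\#\beta))=w(A\circ j)+1 .
\]
So one of the maps $j$ and $j\#\beta$ leads to a cobordism with $w(A|_W)=|\partial W|$.
\end{proof}

\section{The invariant $\tau$ as an obstruction}
\label{tausec}

\begin{lemma}
\label{closed}
Let $Y$ be $M$ or $N$, and let $A:Y\to\Phi_1(\mH)$ be zero on $\pi_2$. Then $w(A\circ\psi)=0$ for every map $\psi$ from a closed orientable surface to $Y$.
\end{lemma}

\begin{proof}
We may assume that the surface is connected, and give it a cell structure with one two-cell. As $Y$ is simply connected, $\psi$ is homotopic to a map that is constant on the one-skeleton and so factors through $S^2$. Hence $A\circ\psi$ is null-homotopic.
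\end{proof}

Let $(X,A)$ be a framed submanifold with $A$ spin. Choose a capping disk $\varphi_S$ for each circle $S\subset X$, and set
\[
\sigma(S,A):=w(A\circ\varphi_S),\qquad \tau(X,A):=\sum_{S\subset X}\bigl(1+\sigma(S,A)\bigr)\in\mZ_2 .
\]
Two capping disks of $S$ glue to a sphere, so $\sigma(S,A)$ is independent of $\varphi_S$ by additivity and Lemma \ref{closed}. By Lemma \ref{disk}, for $(X,A)=(f^{-1}(y),df)$ these are the numbers $\sigma(S,df)$ and $\tau(f)$ of the Introduction.

\begin{proposition}
\label{tauprop}
Let $(X_0,A_0)$ and $(X_1,A_1)$ be framed submanifolds with $A_0$ and $A_1$ spin. For every homotopy $A$ from $A_0$ to $A_1$ and every orientable cobordism $W$ from $X_0$ to $X_1$,
\[
w(A|_W)+|\partial W|=\tau(X_0,A_0)+\tau(X_1,A_1).
\]
\end{proposition}

\begin{proof}
Attach to $W$ capping disks in $\{0\}\times M$ and $\{1\}\times M$. This produces a map from a closed orientable surface to $N$. By additivity and Lemma \ref{closed},
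\[
w(A|_W)=\sum_{S\subset X_0}\sigma(S,A_0)+\sum_{S\subset X_1}\sigma(S,A_1).
\]
Now add $|\partial W|$ to both sides.
\end{proof}

\section{Proof of the main theorem}
\label{proofsec}

By Theorem \ref{PT}, the following statement implies Theorem \ref{main}, including the independence of $\tau(f)$ of the regular value.

\begin{theorem}
Two framed submanifolds $(X_0,A_0)$ and $(X_1,A_1)$ are framed cobordant precisely when $A_0$ is homotopic to $A_1$ and, in case these maps are spin, $\tau(X_0,A_0)=\tau(X_1,A_1)$. Every class in $[M,\Phi_1(\mH)]$ is realized by a framed submanifold, and every spin class is realized with both values of $\tau$.
\end{theorem}

\begin{proof}
\emph{Necessity.} Given a framed cobordism $(W,B)$, Proposition \ref{key}(a) shows that $W$ is orientable and provides a homotopy $A$ from $A_0$ to $A_1$ with $w(A|_W)=|\partial W|$. In the spin case, the two values of $\tau$ then agree by Proposition \ref{tauprop}.

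\emph{Sufficiency.} Choose a homotopy $A$ from $A_0$ to $A_1$, and let $W$ be given by Lemma \ref{exist}. Then $w(A|_W)=|\partial W|$. This holds by the choice of $W$ in the non-spin case, and by Proposition \ref{tauprop} in the spin case. So $W$ has a framing by Proposition \ref{key}(b).

\emph{Realization.} For any $A:M\to\Phi_1(\mH)$, the pair $(\emptyset,A)$ is a framed submanifold, with $\tau=0$ if $A$ is spin. To realize $\tau=1$ for spin $A$, take a smoothly embedded disk $D\subset M$ with boundary $S$. The unit sphere of $\mH$ is simply connected, so a unit tangent field of $S$ extends to a field of unit vectors $v:D\to\mH$. Let $P$ be the orthogonal projector onto $\mR v$, and set $L:=A\,(I-P)$ over $D$. Then $E_L=\mR v\oplus\nu$, and $\nu$ is trivial because $D$ is contractible. Lemma \ref{kernel} gives a finite rank perturbation of $A|_D$ that is surjective with kernel $\mR v$. By Dugundji's theorem, it extends to a compact perturbation $A'$ of $A$ on $M$. The pair $(S,A')$ is a framed submanifold, and $A'$ is linearly homotopic to $A$. Since $A'(D)\subset\Phi_1^0(\mH)$, we have $\sigma(S,A')=0$, and hence $\tau(S,A')=1$.
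\end{proof}

\end{document}
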